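# Fault-tolerant matroid bases by branching on a greedy pass

Claude

*Autonomous unpublished manuscript*

## Abstract

Bentert, Fomin, Golovach and Morelle proved that a $k$-fault-tolerant basis of an $n$-element matroid of rank $r$ can be found in time $(kr)^{O(kr^4)}n^{O(1)}$. Their proof, and the later proof of Kundu, Nandi and Saurabh, construct a small core of the ground set and move an optimal solution into it by exchanges. We give a shorter proof that uses neither a core nor exchanges. The algorithm makes one greedy pass and branches on the flats that the pass avoids. Its correctness rests on a single rank inequality. It runs in time $(kr)^{O(kr^3)}n^{O(1)}$, and it handles weights simply by sorting the elements first.

## 1. Introduction

Let $M$ be a matroid on an $n$-element set $E$, given by an independence oracle. Call $B\subseteq E$ **$k$-robust** if $B\setminus F$ spans $M$ for every set $F$ of at most $k$ elements. A *$k$-fault-tolerant basis* is a $k$-robust set of minimum size. The problem is to find one or to report that none exists.

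### Previous results

Bentert, Fomin, Golovach and Morelle [1] introduced the problem. Their main theorem solves it in time $(kr)^{O(kr^4)}n^{O(1)}$ on matroids of rank at most $r$. They build a core of bounded size by recursively searching flats for large uniform subsets. An exchange lemma and nested inductions show that the core contains an optimum, which is then found by exhaustive search.

The simplest previous proof that we know, and the best running time for oracle matroids, are due to Kundu, Nandi and Saurabh [2]. They allow nonnegative weights as well as safe elements, which cannot fail. Their running time is

$$2^{O\left(s\log s+sr\log\binom{r+k-1}{k}\right)}n^{O(1)},\qquad s=(k+1)r.$$

Their proof has five steps.

1. Some optimum has at most $(k+1)r$ elements.
2. An element of a solution can be exchanged for any new element that avoids certain hyperplanes.
3. There are few such hyperplanes.
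4. A scan of the ground set builds a core subject to a rank-dependent capacity on every flat. Counting inside a saturated flat gives a substitute for each discarded element.
5. Repeated exchanges move an optimum into the core, which is searched exhaustively.

Wang and Dong [3] extend this method to problems with additional quota constraints.

### What is new

We give a new algorithm and a simpler proof for the following theorem. With unit weights it implies the main theorem of [1], with $r^3$ in place of $r^4$ in the exponent.

**Theorem.** *Let $k,r\ge1$. Given an independence oracle for an $n$-element matroid of rank at most $r$, and nonnegative weights on its elements, one can find a $k$-robust set of minimum weight, or decide that none exists, deterministically in time $(kr)^{O(kr^3)}n^{O(1)}$.*

Oracle calls and arithmetic on weights count as single steps. For $k=0$ the ordinary greedy algorithm solves the problem, and in rank $0$ the answer is the empty set.

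We keep step 1, with a shorter proof, and a crude count of flats in place of step 3. Steps 2, 4 and 5, which carry the difficulty in both [1] and [2], are replaced by one short recursion and one invariant (Lemma 2). The proof has no capacities or thresholds to choose, never counts the elements of a flat, and never modifies an optimal solution.

The contribution is the algorithm and its proof. Tractability with weights is due to [2], and we do not improve the running time of [2], which is better than ours when $k$ is small compared with $r$.

### Sources of the ideas

Representing sets by points in general position is a classical idea, connected with Rado's theorem [4]; see Lovász [5]. The observation that a flat either supplies an element in general position or is covered by few smaller flats is used in [1] to build the core. Langerman and Morin [6] use search trees on tuples of flats, with total dimension as the measure of progress. Comparing a greedy solution with a competitor position by position goes back to Gale [7]. We use no result from these papers.

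### Notation

Write $\operatorname{rk}$ for the rank function and $[t]=\{1,\dots,t\}$. The closure of $X\subseteq E$ is

$$\operatorname{cl}(X)=\{e\in E:\operatorname{rk}(X\cup\{e\})=\operatorname{rk}(X)\}.$$

A *flat* is a set of this form. We use the standard facts that closure is monotone, idempotent and preserves rank. Ranks and closures are computable in polynomial time from the oracle.

Since the time bound increases with $r$, we may assume $r=\operatorname{rk}(E)\ge1$. **We number the elements $1,\dots,n$ in order of nondecreasing weight.** In the unweighted problem any order will do.

## 2. The search

Suppose we are looking for unknown elements $b_1<\dots<b_t$ and know sets $D_1,\dots,D_t$ with $b_i\in D_i$. We replace the sets one at a time by single elements. In $D_i$ we choose an element that avoids every flat spanned by some of the other current sets, except those flats that contain all of $D_i$. If $b_i$ lies in an avoided flat, then that flat confines $b_i$ to a set of smaller rank. We therefore branch on each avoided flat.

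In the procedure below, all variables are local, and $X_J$ denotes the current value of $\bigcup_{j\in J}X_j$.

> **Search**$(D_1,\dots,D_t)$
>
> Set $y_0:=0$ and $X_j:=D_j$ for all $j\in[t]$.
>
> For $i=1,\dots,t$:
>
> 1. Let $\mathcal L$ be the family of those flats $\operatorname{cl}(X_J)$, for $J\subseteq[t]\setminus\{i\}$, that do not contain $D_i$.
> 2. For each $L\in\mathcal L$, call **Search**$(D_1,\dots,D_{i-1},\,D_i\cap L,\,D_{i+1},\dots,D_t)$.
> 3. Let $y_i$ be the least element of $D_i$ that is greater than $y_{i-1}$ and lies in no member of $\mathcal L$. If there is none, end this call. Otherwise set $X_i:=\{y_i\}$.
>
> Output $y_1<\dots<y_t$.

The recursive calls receive the sets $D_j$, so they do not inherit the greedy choices. The outputs of a run are the sequences output by all of its calls.

**Lemma 1.** *For $1\le t\le n$, a run of Search has at most $(tr+1)\,t^{tr^2}$ calls. Each takes time $t^rn^{O(1)}$, excluding its recursive calls.*

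*Proof.* If $L\in\mathcal L$, then some element of $D_i$ lies outside $L$, and hence outside $\operatorname{cl}(D_i\cap L)$. So $\operatorname{rk}(D_i\cap L)<\operatorname{rk}(D_i)$. Thus $\sum_j\operatorname{rk}(D_j)$ decreases with each recursive call, and the recursion has depth at most $tr$.

If $\operatorname{cl}(X_J)\in\mathcal L$, then $X_J$ does not span $M$, so a basis of $X_J$ has at most $r-1$ elements. Hence at most $r-1$ of the sets $X_j$, $j\in J$, already span the same flat. To list $\mathcal L$, it therefore suffices to try the subsets of $[t]\setminus\{i\}$ of size at most $r-1$, and there are at most $t^{r-1}$ of them. So each call takes time $t^rn^{O(1)}$ and has at most $t^r$ children. The number of calls is at most $\sum_{d=0}^{tr}t^{rd}\le(tr+1)\,t^{tr^2}$. ∎

**Lemma 2.** *Let $b_1<\dots<b_t$, with $b_i\in D_i$ for all $i$. Then some output $y_1<\dots<y_t$ of Search$(D_1,\dots,D_t)$ satisfies $y_i\le b_i$ for all $i$, and*

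$$\operatorname{rk}\{y_j:j\in J\}\ \ge\ \operatorname{rk}\{b_j:j\in J\}\qquad\text{for all }J\subseteq[t].$$

*Proof.* Say that a call is *consistent* if its $i$-th argument contains $b_i$ for every $i$. The first call is consistent and the recursion is finite, so some consistent call has no consistent child. We follow this call, now writing $D_1,\dots,D_t$ for its arguments.

Suppose it reaches round $i$ with $y_{i-1}<b_i$, as it does for $i=1$. The element $b_i$ lies in no $L\in\mathcal L$, since otherwise step 2 would create a consistent child. So $b_i$ is eligible in step 3, and $y_i$ exists with $y_i\le b_i$. Since the $b_i$ increase, induction shows that the call completes all $t$ rounds, with $y_i\le b_i$ in each.

Write $B_J=\{b_j:j\in J\}$. We claim that throughout the call

$$\operatorname{rk}(X_J)\ge\operatorname{rk}(B_J)\qquad\text{for all }J\subseteq[t].\tag{$*$}$$

This holds at the start, when $B_J\subseteq X_J$. Round $i$ changes $X_i$ from $D_i$ to $\{y_i\}$, so we need only check the index sets $J\cup\{i\}$ with $i\notin J$.

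- If $D_i\subseteq\operatorname{cl}(X_J)$, the change does not affect the rank:
$$\operatorname{rk}(X_J\cup\{y_i\})=\operatorname{rk}(X_J\cup D_i)\ge\operatorname{rk}(B_{J\cup\{i\}}).$$
- Otherwise $\operatorname{cl}(X_J)\in\mathcal L$, so $y_i\notin\operatorname{cl}(X_J)$ and
$$\operatorname{rk}(X_J\cup\{y_i\})=\operatorname{rk}(X_J)+1\ge\operatorname{rk}(B_J)+1\ge\operatorname{rk}(B_{J\cup\{i\}}).$$

At the end, $X_j=\{y_j\}$ for every $j$, and $(*)$ is the required inequality. ∎

## 3. Proof of the theorem

It remains to bound $t$. The following bound is from [1]; we prove it by a shorter argument.

**Lemma 3.** *An inclusion-minimal $k$-robust set $B$ has at most $(k+1)r$ elements.*

*Proof.* Let $x\in X\subseteq B$. By minimality there is a set $F$ with $|F|\le k$ such that $B\setminus(F\cup\{x\})$ does not span $M$. Since $B\setminus F$ does span $M$, the element $x$ is outside the closure of $B\setminus(F\cup\{x\})$, and hence outside the closure of $X\setminus(F\cup\{x\})$. Thus the rank of any nonempty $X\subseteq B$ can be lowered by deleting at most $k+1$ elements. Starting from $B$, we reach the empty set after at most $r$ such steps. ∎

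*Proof of the Theorem.* For each $t=1,\dots,\min\{n,(k+1)r\}$, run Search$(E,\dots,E)$ with $t$ arguments. Test each output for $k$-robustness by trying all of its at most $2^t$ failure sets. Return a $k$-robust output of least weight. If there is none, report that no $k$-robust set exists.

Any set returned is $k$-robust. Conversely, suppose that a $k$-robust set exists. Since the weights are nonnegative, some optimum $B=\{b_1<\dots<b_t\}$ is inclusion-minimal. It is nonempty, and $t\le(k+1)r$ by Lemma 3. Let $Y=\{y_1<\dots<y_t\}$ be the output given by Lemma 2.

Deleting at most $k$ elements of $Y$ leaves a set $\{y_j:j\in J\}$ with $|J|\ge t-k$. Its rank is at least $\operatorname{rk}\{b_j:j\in J\}=r$, so $Y$ is $k$-robust. Since $y_i\le b_i$ for every $i$, the weight of $Y$ is at most that of $B$. Hence the algorithm returns an optimum.

By Lemma 1 and $t\le 2kr$, the total time is $(2kr)^{O(kr^3)}n^{O(1)}$. This is the claimed bound, because $2kr\le(kr)^2$ unless $k=r=1$, in which case the first factor is a constant. ∎

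## 4. Other failure models

The procedure Search does not refer to failures. It therefore also handles the two other models asked about in [1] and first shown to be fixed-parameter tractable in [2]. Only the starting sets change. We use the fact that every output $y_i$ belongs to the $i$-th starting set.

**Safe elements.** Suppose only the elements of a given set $V$ can fail. Lemma 3 holds with the same proof. Run Search from each of the $2^t$ tuples in $\{V,E\setminus V\}^t$, and test the outputs against the allowed failures. One of these tuples has $b_i\in D_i$ for all $i$. For the corresponding output of Lemma 2, $y_i$ can fail exactly when $b_i$ can, so this output is feasible and optimal. The time is still $(kr)^{O(kr^3)}n^{O(1)}$.

**Listed scenarios.** Suppose $B\setminus F_\ell$ must span $M$ for each of $m\ge1$ given sets $F_1,\dots,F_m$. A minimal solution is a union of $m$ bases, one for each scenario, so $t\le mr$. Partition $E$ into at most $2^m$ classes according to membership in the sets $F_\ell$, and run Search from every $t$-tuple of classes. For the tuple with $b_i\in D_i$ for all $i$, the elements $y_i$ and $b_i$ fail in the same scenarios, so Lemma 2 again gives an optimum. The time is $2^{O(m^2r)}(mr)^{O(mr^3)}n^{O(1)}$.
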